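# Emergence of Robust Two-, Three- and Four-Wing Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patra and Ganguli have related the wings of a quadratic multi-scroll system to intersections of its Nambu surfaces, on the evidence of computed trajectories. We prove that this system has Lorenz attractors with exactly two, exactly three and exactly four wings, each for an open set of parameters. These attractors are transitive, contain no stable periodic orbit and visit their wings in chaotic order. In a singular limit, each turn around a wing follows a damped pendulum on a Nambu cylinder, and successive turns are governed by an explicit one-dimensional map. This map selects the wings. The proof uses no computer assistance.

## I. INTRODUCTION

Chaotic attractors are often named after the number of wings, or scrolls, in their phase portraits. A portrait, however, cannot distinguish an attractor from a long transient or from a stable cycle of large period. A claim that a system has an $n$-wing chaotic attractor therefore needs a proof.

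L. Wang [1] introduced a quadratic system whose computed portraits show up to four scrolls. Patra and Ganguli [2] studied it with Nambu mechanics [3], following earlier work on the Lorenz and Rössler systems [4]. They found two Hamiltonians for the volume-preserving part of the flow and attributed the wings to the intersections of their level surfaces. Their evidence for one to four chaotic wings is numerical.

For other four-wing quadratic systems, computer-assisted horseshoes are available [5]. A horseshoe gives a chaotic invariant set, but that set need not attract. The standard model of a robust chaotic attractor is the Lorenz attractor [6,7]. Tucker established it in the Lorenz equations by computer [8], and Ovsyannikov and Turaev established it analytically in an extended Lorenz model [9]. The closest result to ours is by Karatetskaia, Kazakov, Safonov and Turaev [10], who obtain robust four-winged attractors in a cubic normal form with $\mathbb Z_4$ symmetry. We know of no earlier proof of a robust three- or four-wing attractor in a quadratic system without symmetry.

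This article gives such a proof for the system of [1,2]. It borrows three ideas:

- the delayed loss of stability in slow passages [11];
- the use of singular cycles built from lines of equilibria [12];
- Shilnikov's criterion that a resonant pair of homoclinic loops creates a Lorenz attractor [13], proved without symmetry by Robinson [14] and by Morales, Pacifico and San Martín [15].

The new ingredients are the explicit limit map and the homoclinic loops that visit several wings.

Section II states the result, and Section III describes the Nambu geometry. The limit map is stated in Section IV A and derived in Section IV B. Section IV C constructs the attractors, and Section V concludes.

## II. A MULTI-SCROLL CHAOTIC SYSTEM

The system is
$$
\dot x=a(x-y)-yz,\qquad \dot y=-by+xz,\qquad \dot z=-cz+dx+xy, \tag{2.1}
$$
with $a,b,c,d>0$. Its divergence is $a-b-c$. The origin $O$ is a saddle with eigenvalues $a,-c,-b$. The other four equilibria $S_{\sigma\tau}$, where $\sigma,\tau=\pm$, solve
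$$
z(z+a)=ab,\qquad by(y+d)=cz^2,\qquad x=by/z,
$$
with $\operatorname{sgn}z=\sigma$ and $\operatorname{sgn}y=\tau$.

A **Lorenz attractor** is a compact set $\mathcal A\ni O$ with three properties:

1. It is the maximal invariant set of a trapping neighbourhood.
2. It has a dense trajectory.
3. Its return map to a section across the stable manifold of $O$ has invariant, uniformly expanded and contracted cone fields, as in [6].

The third property gives sensitive dependence and excludes stable periodic orbits.

To count wings, project onto the $(x,z)$ plane. The projections of our attractors avoid those of the $S_{\sigma\tau}$. We say that $\mathcal A$ has a **wing** at $S_{\sigma\tau}$ if the winding angle of a dense trajectory about that point is unbounded.

**Theorem.** *For each $n\in\{2,3,4\}$ there is a sequence of nonempty open sets of parameters $(a,b,c,d)$ on which (2.1) has a Lorenz attractor with exactly $n$ wings. The sequences of wings visited by its trajectories have positive topological entropy. Along the sequence of open sets,*
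$$
a/b\to0,\qquad c/a\uparrow1,\qquad (a/b)\ln(b/d)\to0.692\ldots
$$

Rescaling the variables and time multiplies all four parameters by a common factor. We therefore set $b=1$.

## III. NAMBU MECHANICS: A PENDULUM ON A CYLINDER

The decomposition of [2] writes (2.1) as $\nabla H_1\times\nabla H_2+(ax,-by,-cz)$, with
$$
H_1=z^2-(y+d)^2,\qquad H_2=\tfrac14(x^2+y^2)+\tfrac12az-\tfrac12ad\ln|z+y+d|.
$$
At $d=0$ we have $4H_2+H_1=x^2+(z+a)^2-a^2$. The level surfaces of this Hamiltonian are cylinders, and the damping $-y$ preserves them.

Now let $a,c,d\to0$. On the cylinder $x=R\cos\theta$, $z=R\sin\theta$, with $v=y$, the flow is a damped pendulum:
$$
\dot\theta=v,\qquad \dot v=-v+R^2\sin\theta\cos\theta. \tag{3.1}
$$
The surface $H_1=0$ cuts the cylinder in four arcs joining the saddles $(\pm R,0,0)$. There is one arc for each pair of signs of $(z,y)$, and these arcs are the four possible wings.

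Take $R>1/2$ and put
$$
\lambda=\sqrt{R^2+\tfrac14}-\tfrac12,\qquad \omega=\sqrt{R^2-\tfrac14},\qquad \lambda_\pm=-\tfrac12\pm i\omega .
$$
Since $\dot H_1=2y^2$, the separatrix $(\theta_0,v_0)$ that leaves $\theta=0$ with $v>0$ stays in $0<\theta<\pi$ and tends to the focus $\theta=\pi/2$. Fix its time origin so that
$$
(\theta_0,v_0)\sim(\lambda^{-1},1)e^{\lambda t}\quad(t\to-\infty),\qquad
v_0=\sum_\pm c_\pm e^{\lambda_\pm t}+O(e^{-t})\quad(t\to+\infty). \tag{3.2}
$$
Here $c_-=\bar c_+\ne0$. These expansions may be differentiated, and they hold in a thin complex strip around the real $t$ axis.

## IV. NAMBU MECHANICS APPROACH TO THE MULTI-SCROLL SYSTEM

### A. Scaling and the limit map

For small $a$ and $c$, a trajectory drifts out along the $x$ axis, crosses a cylinder, and drifts back along the $z$ axis. Write $\lambda(x)=\sqrt{x^2+1/4}-1/2$. The growth and decay accumulated along the two axes are measured by
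$$
G(x)=\int_0^x\lambda(r)\frac{dr}r,\qquad
F(x)=\int_0^x\Big(\tfrac12-\sqrt{(\tfrac14-r^2)_+}\Big)\frac{dr}r .
$$
Integration gives $G(x)=\lambda(x)-\frac12\ln(1+\lambda(x))$, and $F(x)=\frac12(1+\ln x)$ for $x\ge\frac12$.

We fix $R$ by the balance $F(R)=G(R)=:F_0$. This is the equation $4\lambda-2=\ln\lambda+3\ln(1+\lambda)$, and we take its root $\lambda=1.05146$. Then $R=1.46868$ and $F_0=0.69218$. We also need the constants
$$
p=\frac1{2\lambda}=0.47553,\qquad K=\frac\omega\lambda=1.31337,\qquad \vartheta=\arctan2\omega=1.22341,
$$
$$
\rho=e^{\pi/2-1/R}=2.43492,\qquad \Delta=\frac{2\omega}R-\ln(2R+2\omega)=0.14020 .
$$
All these values are accurate to $10^{-5}$.

Choose the parameters as
$$
a=\varepsilon,\qquad c=\gamma\varepsilon,\qquad d=\kappa\sqrt{1+2\lambda}\,e^{-F_0/\varepsilon},\qquad h=\sqrt d,\qquad 1-h\le\gamma\le1,
$$
with $\kappa$ in a compact subset of $(0,\infty)$. Below, $C$ and $c_0$ denote positive constants independent of $\varepsilon$.

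Near $O$ use the coordinates $Q=(X,Z,N)=(x/h,\,z/h,\,(y-xz)/d)$. We call a fixed bounded region of $Q$-space the *box*. After a linear change of coordinates that is $O(h)$-close to the identity, the equations in the box read
$$
\dot Q=\operatorname{diag}(\varepsilon,-\gamma\varepsilon,-1)\,Q+O(h|Q|^2). \tag{4.1}
$$
The remainder is a polynomial with coefficients $O(h)$, and $h$ is exponentially small in $1/\varepsilon$. By the Hadamard–Perron theorem, the local stable manifold is a graph $X=X^s(Z,N)$ with exponentially small $C^1$ norm. The local unstable manifold is exponentially close to the $X$ axis.

We use two kinds of section in the box:

- exit sections $\Pi_s=\{X=s\}$, $s=\pm1$, with coordinates $W=1+XZ$ and $N$;
- entry sections $\Sigma_\sigma=\{Z=\sigma\}$, $\sigma=\pm1$, with coordinates $\eta=\sigma(X-X^s)$ and $N$.

The two separatrices of $O$ cross $\Pi_\pm$ at $(W,N)=(1,0)+o(1)$.

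For parameters $\varphi$ and $B>0$, define the **limit map**
$$
f_\sigma(W)=1-B_\sigma\operatorname{sgn}(W)|W|^p\sin\Theta,\qquad \Theta=\varphi_\sigma-K\ln|W|, \tag{4.2}
$$
where $(B_+,\varphi_+)=(B,\varphi)$ and $(B_-,\varphi_-)=(\rho B,\varphi+\Delta)$.

**Proposition 1.** *There are constants $B_0,\Phi>0$ and $\varphi_0$ with the following property. For $(\varphi,B)$ in a compact set and a large integer $k$, define $\kappa$ and $\varepsilon$ by*
$$
B=B_0\kappa^{p-1},\qquad \Phi/\varepsilon=2\pi k+\varphi-\varphi_0+K\ln\kappa, \tag{4.3}
$$
*and take $\gamma=1$. Start on $\Pi_s$ with $|N|\le1$ and with $W$ in a compact subset of $\mathbb R\setminus\{0\}$. Put $\tau=\operatorname{sgn}W$ and $\sigma=s\tau$.*

*The trajectory returns to the box after one turn about $S_{\sigma\tau}$ and no turn about the other three points. As $k\to\infty$, uniformly in these data:*

*(a) If $f_\sigma(W)$ stays away from $1$, the trajectory reaches $\Pi_{s'}$ with $s'=\sigma\operatorname{sgn}(f_\sigma(W)-1)$. The transition map tends in $C^1$ to $(W,N)\mapsto(f_\sigma(W),0)$.*

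*(b) If $|f_\sigma(W)-1|\le\frac12$, the trajectory reaches $\Sigma_\sigma$. The transition map tends in $C^1$ to $(W,N)\mapsto(f_\sigma(W)-1,0)$.*

*In both cases the new $N$ is exponentially small.*

The state of the limit map is thus a pair $(\sigma,W)$. By (a), **$\sigma$ changes exactly when the new $W$ lies in $(0,1)$**.

### B. Analysis of one turn

We now prove Proposition 1. Let $W$ and $N$ range over small complex neighbourhoods of their real ranges. Time stays real, and $|W|$ in (4.2) is read as $\tau W$. Uniform estimates will then give $C^1$ estimates by Cauchy's formula. The linear change leading to (4.1) has an exponentially small effect and is ignored here.

When $a=c=\varepsilon$, differentiating $\dot y+y=xz$ gives the exact identity
$$
\ddot y+\dot y+z(z+\varepsilon)\,y=x^2(y+d). \tag{4.4}
$$

#### 1. Drift along the $x$ axis

Let $\xi=Re^{\varepsilon t}$, and start at the time $t_0=O(\varepsilon^{-2})$ at which $\xi=h$. Let $D$ solve $\ddot D+\dot D=\xi^2D$ with $D(-\infty)=d$. It is a power series in $\xi^2$ with positive coefficients.

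Put $q=\dot D/D\ge0$ and $e=\lambda(\xi)-q$. Then
$$
\dot q=(1+\lambda(\xi)+q)e,\qquad \dot e=\tfrac d{dt}\lambda(\xi)-(1+2\lambda(\xi)-e)\,e .
$$
Hence $0\le e\le2\varepsilon\xi^2$ and $q$ is increasing. Dividing the second equation by $1+2\lambda(\xi)$ and integrating gives
$$
\int_{-\infty}^0e\,dt=\tfrac12\ln(1+2\lambda)+O(\varepsilon).
$$
By the choice of $d$, this means $D(0)=\kappa+O(\varepsilon)$.

Let $\delta=\varepsilon^{2/3}$ and $t_1=\lambda^{-1}\ln\delta$. Then $D(t_1)\sim\kappa\delta$ and $q(t_1)\to\lambda$. The function $\ln(D/\xi)$ is convex, and its slope is at least $c_0$ for $t\ge-1/\varepsilon$. Therefore
$$
D/\xi\le C\delta e^{c_0(t-t_1)}+e^{-c_0/\varepsilon}\qquad\text{on }[t_0,t_1]. \tag{4.5}
$$

Write $y+d=DV$. Suppose that $V$ and $\dot V$ are bounded and that $x/(s\xi)$ is near $1$. Then $|y|\le CD$ and $|z|\le CD/\xi$. The equation $\frac d{dt}(x/\xi)=-(z+\varepsilon)y/\xi$ and (4.5) give
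$$
|x/(s\xi)-1|\le C\delta^2e^{c_0(t-t_1)}+e^{-c_0/\varepsilon},
$$
after decreasing $c_0$. By (4.4), the quantity $\ddot V+(1+2q)\dot V$ obeys the same bound.

Initially $V=W+N+o(1)$ and $\dot V=-N+o(1)$. Also, $q$ is exponentially small for a time $1/\varepsilon$ after $t_0$. Integration confirms the supposed bounds and gives $V(t_1)=W+o(1)$, $\dot V(t_1)=o(1)$. Thus at $t_1$,
$$
x=sRe^{\varepsilon t_1}+o(\varepsilon),\qquad y=\kappa\delta\,(W+o(1)),\qquad xz=\kappa\delta\,((1+\lambda)W+o(1)). \tag{4.6}
$$

#### 2. Crossing the Nambu cylinder

Put $sx=\varrho\cos\theta$, $\sigma(z+\varepsilon)=\varrho\sin\theta$ and $v=\tau y$. System (2.1) becomes
$$
\dot\varrho=\varepsilon\varrho\cos2\theta+O(\varepsilon^2),\qquad
\dot\theta=v+O(\varepsilon)\cos\theta,\qquad
\dot v=-v+\varrho^2\sin\theta\cos\theta+O(\varepsilon)\cos\theta .
$$
Since $R^2=\lambda(1+\lambda)$, the data (4.6) agree up to $o(\delta)$ with $(\theta_0,v_0)(t_1-t_W)$, where
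$$
t_W=-\lambda^{-1}\ln(\kappa\tau W).
$$
We compare the two solutions up to the time $t_2=\varepsilon^{-1/3}$.

Let $\varpi(t)=e^{\lambda t}$ for $t\le0$ and $\varpi(t)=e^{-t/2}$ for $t\ge0$. Along the separatrix, the Jacobian of (3.1) differs from its two diagonalizable limits by $O(\varpi)$, which is integrable. Its propagator from $t'$ to $t\ge t'$ is therefore bounded by $C\varpi(t)/\varpi(t')$.

On $[t_1,t_2]$ the perturbation of (3.1) is $O(\varepsilon(|t_1|+|t|))\cos\theta$. Let $E(t)$ be the distance from the shifted separatrix, divided by $\varpi(t)$. For $t\ge0$ we have $|\cos\theta|\le C\varpi(1+E)$. Variation of constants then gives, as long as $E\le1$,
$$
E(t)\le CE(t_1)+C\varepsilon|t_1|/\delta+C\varepsilon t_2^2+C\int_{t_1}^t\varpi E^2\,dt'.
$$
The first three terms tend to zero. Hence $E=o(1)$ on all of $[t_1,t_2]$.

Next integrate the equation for $\varrho$. With $C_1=\int_{\mathbb R}(\cos2\theta_0+\operatorname{sgn}t)\,dt$,
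$$
\int_{t_1}^{t_2}\cos2\theta\,dt=2t_W-t_1-t_2+C_1+o(1).
$$
At $t_2$ we have $\sigma z=\varrho-\sigma\varepsilon+o(\varepsilon)$. Therefore
$$
\zeta(t):=z(t_2)e^{-\varepsilon(t-t_2)}=\sigma Re^{\varepsilon j(t)},\qquad j(t)=2t_W-t+C_1-\sigma/R+o(1). \tag{4.7}
$$
The term $\sigma/R$ comes from the displacement of the Nambu cylinder by $a$.

#### 3. Drift along the $z$ axis

Let $\bar y$ solve
$$
\ddot{\bar y}+\dot{\bar y}+\zeta(\zeta+\varepsilon)\bar y=0 \tag{4.8}
$$
with the same data as $y$ at $t_2$. We follow it until $t_3=\varepsilon^{-1}\ln(R/(Lh))$, where $L$ is a large constant. Put
$$
M(t)=\exp\big[-(F_0-F(|\zeta(t)|))/\varepsilon\big].
$$

*A bound on the propagator.* Write a solution of (4.8) as $e^{-t/2}U$. Then $\ddot U=(\Omega+O(\varepsilon|\zeta|))U$, with $\Omega=\frac14-|\zeta|^2$. Use the norm $\|U\|^2=|\dot U|^2+\nu^2|U|^2$, where $\nu^2=|\Omega|+\varepsilon|\zeta|$. Differentiation gives
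$$
\tfrac d{dt}\ln\|U\|\le\sqrt{\Omega_+}+C\varepsilon|\zeta|/\nu+|\dot\nu|/\nu .
$$
The last two terms have integrals $O(1)$ and $O(\ln(1/\varepsilon))$. Since $c_0\sqrt\varepsilon\le\nu\le C$, the propagator of (4.8) is bounded by $\varepsilon^{-C}M(t)/M(t')$.

*The nonlinear terms.* The function $\ln(M/|\zeta|)$ is convex. Its values at the endpoints show that $M/|\zeta|\le Ce^{-t_2/2}$ on $[t_2,t_3]$. Also $M\ge c_0d$ and $M(t_3)=O(d)$.

Suppose that $|y|+|\dot y|\le\varepsilon^{-C}M$ and that $z/\zeta$ is near $1$. The equations $x=(y+\dot y)/z$ and $\frac d{dt}(z/\zeta)=x(y+d)/\zeta$ give
$$
|x|^2+|z/\zeta-1|\le\varepsilon^{-C}e^{-t_2}.
$$
By (4.4), $y$ then solves (4.8) with an error at most $\varepsilon^{-C}e^{-t_2}M$. Variation of constants gives a bound of the same form for $y-\bar y$ and its derivative. Since $e^{-t_2}$ is smaller than every power of $\varepsilon$, this confirms the supposition.

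During the last $1/\varepsilon$ units of time, $\zeta=O(h)$ and $M=O(d)$. So (4.8) also gives $\dot y(t_3)=o(d)$.

*An exact invariant.* Define
$$
u(\zeta)=C_\varepsilon\int_{-1}^1e^{i\zeta r/\varepsilon}(1-r^2)^{\frac1{2\varepsilon}-\frac12}\,e^{i\operatorname{artanh}r}\,dr,
$$
normalized by $u(0)=1$, so that $C_\varepsilon\sim(2\pi\varepsilon)^{-1/2}$. Integration by parts shows that $u(\zeta(t))$ solves $\ddot u-\dot u+\zeta(\zeta+\varepsilon)u=0$. Consequently
$$
I=u(\bar y+\dot{\bar y})-\dot u\,\bar y
$$
is constant. At $t_3$ we have $u=1+O(h/\varepsilon)$ and $\dot u=O(h)$. Hence
$$
xz\big|_{t_3}=I+o(d). \tag{4.9}
$$

We evaluate $I$ at bounded $t$. On $[0,t_2]$ the coefficient in (4.8) is $R^2+O(\varepsilon t_2)$, and $\varepsilon t_2^2\to0$. By (3.2) and the estimate $E=o(1)$,
$$
\bar y=\tau\sum_\pm c_\pm e^{\lambda_\pm(t-t_W)}+o(1), \tag{4.10}
$$
and this holds also after one differentiation.

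To evaluate $u(\sigma Re^{\varepsilon j})$, replace $r$ by $\sigma r$ and move the contour to $r=e^{i\psi}$, $0<\psi<\pi$. On this contour the exponent that multiplies $1/\varepsilon$ is
$$
-R\sin\psi+\tfrac12\ln(2\sin\psi)+i\big(R\cos\psi+\tfrac12\psi-\tfrac\pi4\big).
$$
Its real part has exactly two maxima, at $\sin\psi=1/(2R)$. They are nondegenerate and have value $-F_0$. The imaginary part is stationary there, with values $\pm\Phi$, where $\Phi=\omega-\frac12\arccos\frac1{2R}>0$.

The only factor that depends on $\sigma$ is
$$
e^{i\sigma\operatorname{artanh}r}=e^{-\sigma\pi/4}\big(\cot\tfrac\psi2\big)^{i\sigma/2}.
$$
At the maxima it equals $e^{-\sigma\pi/4\pm i\sigma\chi}$, with $\chi=\frac12\ln(2R+2\omega)$. Laplace's method gives, uniformly for bounded complex $j$,
$$
u(\sigma Re^{\varepsilon j})=e^{-F_0/\varepsilon-\sigma\pi/4}\Big[\sum_\pm C_\pm e^{\pm i(\Phi/\varepsilon+\sigma\chi)}e^{\lambda_\pm j}+o(1)\Big]. \tag{4.11}
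$$
Here $C_-=\bar C_+\ne0$ does not depend on $\sigma$.

Insert (4.7), (4.10) and (4.11) into $I$. The mixed terms cancel because $1+\lambda_++\lambda_-=0$. We obtain
$$
I=\tau e^{-F_0/\varepsilon-\sigma\pi/4}\Big[\sum_\pm(\pm2i\omega)\,C_\pm c_\pm\,e^{\pm i(\Phi/\varepsilon+\sigma\chi)}\,e^{\lambda_\pm(t_W+C_1-\sigma/R)}+o(1)\Big].
$$
Thus $I/d$ is a sinusoid whose amplitude is a positive constant times $\kappa^{p-1}|W|^pe^{-\sigma(\pi/4-1/(2R))}$. Its phase is
$$
\Phi/\varepsilon-K\ln(\kappa|W|)+\sigma(\chi-\omega/R)+\text{const}.
$$
For suitable $B_0$ and $\varphi_0$ in (4.3), this says that $I/d=f_\sigma(W)-1+o(1)$.

*End of the proof.* By (4.9), the state at the fixed time $t_3$ is
$$
Q=\big(\sigma(f_\sigma(W)-1)/L,\ \sigma L,\ 0\big)+o(1).
$$
It is holomorphic in the initial data, so the convergence holds in $C^1$. Take $L>2$ so large that $|X|<\frac12$ here. The next section is then reached in a further time of order $1/\varepsilon$. Over that time the flow of (4.1) is exponentially $C^1$-close to the linear flow, which preserves $XZ$ and contracts $N$. This proves (a) and (b).

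Finally, $S_{\sigma\tau}$ projects to $(\sigma\tau,\sigma)\sqrt\varepsilon\,(1+o(1))$ in the $(x,z)$ plane. In the first stage $|z|=O(\delta)=o(\sqrt\varepsilon)$. The second stage stays near the circle of radius $R$ and has net angle $\pi/2+o(1)$. In the third stage $|x|=o(\sqrt\varepsilon)$. The projected path therefore winds once about $S_{\sigma\tau}$ and not about the other three points. ∎

### C. Emergence of multi-scroll attractors

#### 1. Homoclinic loops of the limit map

The separatrices correspond to the states $(+,1)$ and $(-,1)$. An orbit *closes on side $\sigma$* if it reaches a state $(\sigma,W)$ with $\Theta\in\pi\mathbb Z$, so that $f_\sigma(W)=1$.

For two closing orbits, numbered $i=1,2$, let $A_i$ be the product along the orbit of the derivatives
$$
f_\sigma'(W)=-B_\sigma(R/\lambda)\,|W|^{p-1}\sin(\Theta-\vartheta). \tag{4.12}
$$
For nearby parameters, let $m_i=f_\sigma(W_{\rm last})-1$ measure the failure of orbit $i$ to close.

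**Lemma 2.** *For each $n=2,3,4$ there is a point $(\varphi,B)$ at which:*

*(i) both separatrix orbits close on the same side, and together they visit exactly $n$ labels $(\sigma,\operatorname{sgn}W)$;*

*(ii) $0<|A_1|<1$ and $A_2\ne0$.*

*This point lies in arbitrarily small curvilinear rectangles such that $m_1$ has opposite signs on one pair of opposite sides, and $m_2$ has opposite signs on the other pair.*

*Proof.* Put $r_\pm=e^{(\varphi_\pm-\pi)/K}$. Table I lists the itineraries. In each column, the equation that closes loop 1 defines a curve $B=B(\varphi)$. The enclosures along this curve follow row by row from (4.2), (4.12) and the monotonicity of elementary functions.

**Table I.** Itineraries and enclosures.

| | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|
| Loop 1 | $(-,1),(+,r_+)$ | $(+,1),(-,r_-)$ | $(+,1),(+,-r_+)$ |
| It closes if | $\rho B\sin\varphi_-=1-r_+$ | $B\sin\varphi=1-r_-$ | $B\sin\varphi=1+r_+$ |
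| Loop 2 | $(+,1),(-,W_1),(+,W_2)$ | $(-,1),(-,W_1),(-,W_2)$ | $(-,1),(-,W_1),(-,W_2),(+,W_3)$ |
| It closes if | $W_2=r_+$ | $W_2=e^{\varphi_-/K}$ | $W_3=r_+$ |
| $\varphi$ | $[0.8,\,0.9]$ | $[1.2,\,1.222]$ | $[1.14,\,1.16]$ |
| $B$ | $[0.389,\,0.423]$ | $[0.789,\,0.801]$ | $[1.328,\,1.345]$ |
| $W_1$ | $[0.66,\,0.73]$ | $[-0.91,\,-0.87]$ | $[-2.16,\,-2.09]$ |
| $\Theta$ at $W_1$ | $[1.35,\,1.59]$ | $[1.46,\,1.55]$ | $[0.268,\,0.333]$ |
| $W_2$ | | | $[2.21,\,2.55]$ |
| $\Theta$ at $W_2$ | | | $[0.05,\,0.26]$ |
| Bound on $\lvert A_1\rvert$ | $0.58$ | $0.14$ | $0.62$ |

Table II evaluates loop 2 at the two ends of each curve.

**Table II.** Endpoint values, accurate to $10^{-3}$.

| $n$ | $\varphi$ | $B$ | Iterates $W_1,W_2,\ldots$ | Closing value |
|---|---|---|---|---|
| 2 | 0.8 | 0.423 | $0.697,\ 0.143$ | 0.168 |
| 2 | 0.9 | 0.390 | $0.695,\ 0.203$ | 0.181 |
| 3 | 1.2 | 0.801 | $-0.898,\ 2.845$ | 2.774 |
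| 3 | 1.222 | 0.790 | $-0.881,\ 2.808$ | 2.821 |
| 4 | 1.14 | 1.340 | $-2.127,\ 2.332,\ 0.184$ | 0.218 |
| 4 | 1.16 | 1.332 | $-2.125,\ 2.416,\ 0.304$ | 0.221 |

The last iterate minus its closing value is analytic along each curve and has opposite signs at the two ends. It therefore has an isolated zero at which it changes sign. There both loops close on the same side. They visit the labels $++$ and $-+$ when $n=2$, also $--$ when $n=3$, and all four labels when $n=4$.

Every phase along either loop is $\varphi$, $\varphi+\Delta$, a phase enclosed in Table I, or a multiple of $\pi$. None lies in $\vartheta+\pi\mathbb Z$, so $A_1A_2\ne0$ by (4.12).

The closing values are simple zeros of $f_\sigma-1$, and the last iterate of loop 1 is strictly monotone in $B$. Hence $m_1$ changes sign across the curve, while $m_2$ changes sign along it. A thin neighbourhood of a short arc of the curve is the required rectangle. ∎

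#### 2. Passage near the origin

We now allow $\gamma<1$. Call a vector on $\Sigma_\sigma$ *horizontal* if $|\delta N|\le|\delta\eta|$.

**Lemma 3.** *A point of $\Sigma_\sigma$ with $0<|\eta|\le\frac12$ and $|N|\le\varepsilon^2$ flows to $\Pi_s$, where $s=\sigma\operatorname{sgn}\eta$. Its image tends to the separatrix as $\eta\to0$. A horizontal vector is carried to a vector with*
$$
\delta W=(1+o(1))\,|\eta|^{-(1-\gamma)(1+o(1))}\,\delta\eta,\qquad \delta N=o(\delta W).
$$
*The errors tend to zero with $\varepsilon$, uniformly in $\eta$ and $\gamma$.*

*Proof.* By (4.1), $X-X^s$ grows at the rate $\varepsilon+O(h)$. The flight time $t_f$ thus satisfies $\varepsilon t_f=(1+o(1))\ln(1/|\eta|)$. The pair $(Z,N)$ decays at a rate at least $\varepsilon/3$, up to a forcing $O(h|X-X^s|)$. Hence $\int_0^{t_f}|Q|\,dt=O(1/\varepsilon)$. Convergence to the separatrix is the usual property of a passage near a saddle.

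Let $\mathbf n$ be the cross product of the transported vector with $\dot Q$. If $J$ is the Jacobian of (4.1), then $\dot{\mathbf n}=(\operatorname{tr}J-J^{\mathsf T})\mathbf n$. The matrix here is
$$
\operatorname{diag}\big(-1-\gamma\varepsilon,\ -1+\varepsilon,\ (1-\gamma)\varepsilon\big)+O(h|Q|),
$$
and the remainder has integral $O(h/\varepsilon)$.

At entry, $|\mathbf n|=O(\varepsilon|\delta\eta|)$ and $\mathbf n_N=-\varepsilon\,\delta\eta\,(1+o(1))$. By the time of exit, $\mathbf n_N$ has been multiplied by $e^{(1-\gamma)\varepsilon t_f}(1+o(1))$, and the other two components are $o(\mathbf n_N)$. On $\Pi_s$ we have $\mathbf n_N=-\varepsilon\,\delta W(1+o(1))$ and $\mathbf n_Z=s\varepsilon\,\delta N(1+o(1))$. The claim follows. ∎

#### 3. Proof of the Theorem

This step is a version of the criterion of [13–15]. We give the argument because Lemma 2 supplies only a topological unfolding of the loops.

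*A piecewise linear model.* Fix a point from Lemma 2, and let $\sigma$ be its closing side. Renumber the loops so that $|A_1|\le|A_2|$; then still $|A_1|<1$. Reflect $\eta$ if necessary so that $\eta>0$ leads along loop 1.

Put $\ell=100|A_2/A_1|$. Let $\alpha=1+1/\ell$ if $A_1>0$, and $\alpha=(1+1/\ell)^{1/2}$ if $A_1<0$. Define
$$
\hat f(\hat\eta)=
\begin{cases}
\ell+\alpha\dfrac{A_1}{|A_1|}(\hat\eta-\ell), & \hat\eta>0,\\[2mm]
0.9\,\ell+\alpha\dfrac{A_2}{|A_1|}\,\hat\eta, & \hat\eta<0 .
\end{cases}
$$
Both slopes exceed $1$ in modulus.

The left branch sends $[-2,0)$ into $[0.87\ell,0.93\ell]$. On $(0,0.95\ell]$, one step of $\hat f$ if $A_1>0$, or two steps if $A_1<0$, act as
$$
g(\hat\eta)=\hat\eta-1+\hat\eta/\ell .
$$
This map moves points to the left by at least $0.05$. Every point of $[-2,0)$ therefore returns to $(-1,0]$ in a bounded number of steps. On the way, its distance from the fixed point $\ell$ grows from at most $0.13\ell$ to at least $\ell$. The slope of the return map is thus greater than $7$ in modulus.

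Let $\mathcal J=[-2,0.95\ell]$. If $A_1<0$, add to $\mathcal J$ the closed $0.01$-neighbourhood of $\hat f((0,0.95\ell])$. Then $\hat f$ maps $\mathcal J\setminus\{0\}$ into a compact subset of the interior of $\mathcal J$.

*Realization in the flow.* Fix a small tolerance depending only on this model. Then choose, in order, a small rectangle from Lemma 2, a large $k$, and $\gamma<1$ sufficiently close to $1$. For fixed $k$, the transition maps of Proposition 1 depend continuously on $\gamma$ in $C^1$, so their estimates persist.

After following itinerary $i$, the corresponding separatrix meets $\Sigma_\sigma$ at $\eta=\mu_i$. The function $\mu_i$ is continuous in the parameters and uniformly close to $m_i$. Put
$$
S=(|A_1|/\alpha)^{1/(1-\gamma)},
$$
which tends to zero as $\gamma\uparrow1$. The sign conditions of Lemma 2 and the Poincaré–Miranda theorem give a point of the rectangle at which
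$$
\mu_1=S\hat f(0+),\qquad \mu_2=S\hat f(0-).
$$

Write $\eta=S\hat\eta$, and consider the return map $\mathcal T$ on the set $\hat\eta\in\mathcal J\setminus\{0\}$, $|N|\le\varepsilon^2$. By Lemma 3 and Proposition 1, it sends horizontal vectors to nearly exactly horizontal ones. Within the tolerance, it multiplies $\delta\hat\eta$ by
$$
\alpha\frac{A_i}{|A_1|}\,|\hat\eta|^{-(1-\gamma)(1+o(1))}.
$$
So $\mathcal T$ expands at least as much as $\hat f$, up to the tolerance. Integrating from $\hat\eta=0$ shows that its first component is uniformly close to $\hat f$. The new $N$ is exponentially small. The domain of $\mathcal T$ is therefore trapping. Let $\mathcal A\ni O$ be the maximal invariant set of the corresponding trapping neighbourhood of the flow.

*Hyperbolicity.* The divergence is close to $-1$, and the return time exceeds $c_0/\varepsilon$. Liouville's formula gives $|\det D\mathcal T|=o(1)$. If the image of a vector is not horizontal, then the vector itself is not horizontal. Comparing the area that it spans with $\partial_\eta$ before and after the map shows that it is strongly contracted. This gives the two cone fields.

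By the theory of [6], such a map has a continuous invariant foliation by uniformly contracted, non-horizontal curves. One of these leaves is $\eta=0$.

*Transitivity.* Consider the first return to the strip $-2\le\hat\eta<0$. It stretches horizontal curves by a factor greater than $6$. It cuts them at the points whose orbits hit $\eta=0$.

Let $P$ be the first point of separatrix 1 in this strip; it has $\hat\eta\approx-1$. Since $g$ is increasing, every returning point lies to the right of the leaf through $P$. A piece of curve between two consecutive cuts is mapped onto a *full curve*, that is, a horizontal curve joining $P$ to $\eta=0$.

If a curve is cut at most once, one piece of its image is at least three times as long. Hence some iterate of every horizontal curve contains a full curve.

Contraction along the leaves and expansion across them mean that a finite piece of past and future itinerary fixes a point of $\mathcal A$ to any given accuracy. The covering property just proved allows any two such pieces to be joined. As in [7], $\mathcal A$ therefore has a dense trajectory. It is a Lorenz attractor.

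*The wings.* Every trajectory in $\mathcal A$ is a succession of passages along loops 1 and 2, and a dense trajectory uses each loop infinitely often. By Proposition 1, it winds without bound about the $n$ equilibria listed in Lemma 2. Its winding about the others is bounded.

The image of a full curve contains at least two full curves, reached after different numbers of circuits of loop 1. These two numbers can be prescribed freely at successive returns. The two loops begin with different wings, so different choices give different wing sequences. These sequences therefore have positive entropy.

*Openness.* All estimates remain valid when $(\varphi,B,\gamma)$ is varied slightly. By (4.3), these are local coordinates for $(a,c,d)$, and rescaling restores $b$. Letting $k\to\infty$ gives the sequence of open sets and the stated limits. ∎

## V. CONCLUSION

System (2.1) has robust chaotic attractors with exactly two, three and four wings. This turns the corresponding numerical observations of [1,2] into an existence theorem for the same equations.

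The proof also refines the geometric explanation in [2]. The three families of attractors share the same limiting Nambu cylinder and the same four arcs, so this geometry supplies the possible wings but does not fix their number. The number is selected by the amplitude $B$ and phase $\varphi$ accumulated during the dissipative drift along the axes.

Two limitations remain. The open parameter sets are very small, with $d/b$ exponentially small in $b/a$, and we make no claim about the particular values plotted in [2]. The method also does not give a one-wing Lorenz attractor, because the two separatrices of $O$ begin on different wings.
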